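\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\sssec}{\subsubsection}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ta}{{}^{\tau}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\LL}{\mathrm L}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\s}[1]{\langle #1\rangle}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cht}{Cht}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Frob}{Frob}
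\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Smoothness of truncated cohomology sheaves of stacks of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group and $X$ a curve of genus $g$ over a finite field of good characteristic. We show that the Harder--Narasimhan truncation of index $\mu$ of a stack of $G$-shtukas of level $N$ has smooth cohomology sheaves over $(X\sm N)^I$, provided that $\s{\alpha,\mu}\ge 2g-2+\deg N$ for every simple root $\alpha$. This bound does not depend on the legs or on the modifications, and it is optimal. In bad characteristic the result holds after adding a constant to the bound.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $\Fq$ of characteristic $p$, a curve $X$ of genus $g$ over $\Fq$ (smooth, projective, geometrically connected) and a finite subscheme $N\subset X$. Fix a split connected reductive group $G$ over $\Fq$, with a split maximal torus $T$ and a Borel subgroup $B\supset T$. The coefficients will be a finite extension $E$ of $\mathbb Q_\ell(\sqrt q)$ with $\ell\ne p$, its ring of integers $\mc O_E$, or its residue field $\Lambda$.

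To a finite set $I$ and a representation $W$ of $\wh G^I$, Varshavsky \cite{var} and V.~Lafforgue \cite{vincent} attach a stack of shtukas $\Cht_{G,N,I,W}/\Xi$ over $(X\sm N)^I$, carrying a Satake sheaf. Here $\Xi$ is a torsion-free lattice in the adelic centre. This stack is the union of open substacks of finite type $\Cht^{\le\mu}_{G,N,I,W}/\Xi$, on which the Harder--Narasimhan type of the underlying bundle is bounded by a dominant rational coweight $\mu$ of $G^{\rm ad}$. Their cohomology sheaves with compact support $\mc H^{j,\le\mu}_{G,N,I,W}$ are constructible. The main theorem of Xue \cite{xue} says that
$$\mc H^j_{G,N,I,W}=\varinjlim_\mu \mc H^{j,\le\mu}_{G,N,I,W}$$
is ind-smooth. Its proof rests on the partial Frobenius morphisms, which increase $\mu$, so it does not apply to the individual terms. We prove that these terms are smooth, in an explicit range which is the same for all $I$ and $W$. Put
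$$c=2g-2+\deg N.$$

\begin{thm}[see Theorem \ref{thm-main}]\label{thm-A}
Suppose that $p$ is good for $G$ and that $\s{\alpha,\mu}\ge c$ for every simple root $\alpha$. Then for all $I$, $W$ and $j$, the sheaf $\mc H^{j,\le\mu}_{G,N,I,W}$ is smooth over $(X\sm N)^I$, with coefficients in $E$, $\mc O_E$ or $\Lambda$.

For arbitrary $p$ the same holds with $c$ replaced by $c+e$, where $e$ depends only on $G$ and $X$.
\end{thm}

Every $p$ is good in type $A$, and every $p>5$ is good in all types. Taking the limit over $\mu$ gives back Xue's theorem for split groups.

We prove a slightly finer statement. For an integral dominant coweight $\lambda$ of $G$, let $\mc H^{j,\preceq\lambda}_{G,N,I,W}$ be the summand of $\mc H^{j,\le\lambda}_{G,N,I,W}$ given by the connected component of $\Bun_G$ of degree $\lambda$. In good characteristic it is smooth as soon as
\begin{equation}\label{eq-broer}
\s{\gamma,\lambda}\ge c\,\hgt(\gamma)-1\quad\text{for every positive root }\gamma ,
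\end{equation}
where $\hgt$ denotes the height. Smoothness does not hold for all truncations, and the constant $c$ cannot be lowered, even for a single simple root.

\begin{thm}[see Theorems \ref{thm-rank-one} and \ref{thm-optimal}]\label{thm-B}
Suppose that the centre of $G$ is a torus, and take coefficients in $E$.
\begin{enumerate}
\item If $G$ has semisimple rank one, the sheaves $\mc H^{j,\preceq\lambda}_{G,N,I,W}$ are smooth for all $I,W,j$ if and only if \eqref{eq-broer} holds.
\item Suppose $c\ge2$. For every simple root $\alpha$ and every $\varepsilon>0$ there is $\mu$, with $\s{\alpha,\mu}>c-\varepsilon$ and with $\s{\beta,\mu}$ as large as we wish for the other simple roots $\beta$, such that some $\mc H^{j,\le\mu}_{G,N,\{1,2\},W}$ is not smooth.
\end{enumerate}
\end{thm}

We do not know whether \eqref{eq-broer} is necessary in higher rank, or whether the constant $e$ is needed. Non-split groups, which are covered by \cite[Section 6]{xue}, are not treated here.

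\medskip

Salmon \cite{salmon} and Eteve--Xue \cite{ex} extended Xue's theorem to legs meeting the level; these results also concern the inductive limit. Truncated stacks have been studied through compactifications, by Drinfeld \cite{drinfeld} and L.~Lafforgue \cite{laurent} for Drinfeld's shtukas, and by Ngo Dac--Varshavsky \cite{nv} for $GL_r$ and arbitrary modifications, always for sufficiently convex polygons. Varshavsky \cite{var} and Xue \cite{cusp} describe the deep Harder--Narasimhan strata in terms of shtukas for Levi subgroups. For this the strata must be deep compared with $W$, so that the modification respects the canonical reduction. In the range of Theorem \ref{thm-A} it does not respect it, and this is the main difficulty.

The constant $2g-2$ is familiar from the work of Drinfeld--Gaitsgory \cite{dg} and from \cite{agkrrv}, where extension by zero from $\Bun_G^{\le\mu}$ is studied without level. The inequalities \eqref{eq-broer} are a shift of those in Broer's vanishing theorem \cite{broer}.

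\medskip

Section 1 contains a criterion of smoothness. It is an abstract form of Xue's argument (Eichler--Shimura relations, Drinfeld's lemma and the ``Zorro'' lemma), with finite coefficients and a conclusion which is stable under integration over parameters.

In Section 2 we replace the graph of Frobenius, in the definition of shtukas, by other correspondences on $\Bun_{G,N}$. We prove smoothness when Frobenius is composed with a constant term and an Eisenstein series. The proof moves the legs to the Levi subgroup and then decomposes the resulting correspondence along Bruhat cells. It follows the pattern of the geometric lemma of \cite{bz} and of the inductions in \cite{lusztig} and \cite{pwz}.

In Section 3 we build the truncated stacks out of these correspondences, in the spirit of Arthur's truncation operator \cite{arthur}, and obtain Theorem \ref{thm-A}. This step involves only $\Bun_{G,N}$, which is why the bound does not depend on $W$. Section 4 proves Theorem \ref{thm-B}.

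\subsection*{Conventions}
We work over $k=\ov{\Fq}$ and ignore Tate twists. The letters $K\subset K'$ denote algebraically closed extensions of $k$. Until Theorem \ref{thm-main}, a sheaf is an \'etale sheaf of $\Lambda$-modules and representations are finite dimensional over $\Lambda$. On a normal connected noetherian scheme, a sheaf is \emph{ind-smooth} if it is a union of smooth (locally constant constructible) subsheaves; equivalently, all its specialization maps are bijective. For the operations on algebraic stacks we use \cite{lz}.

\section{A criterion of smoothness}

In this section $U$ is a dense open subscheme of $X_K$, with generic point $\eta$ and geometric generic point $\delta$. Products are taken over $K$.

\subsection{Good sheaves on a curve}

\sssec{}
Let $\Gamma_K$ be the absolute Galois group of $K(X)$, and let $\Gamma^0_K$ be the kernel of the surjection $\Gamma_K\to\Gamma_k$. Let $\wt U$ be the universal covering of $U$.

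\begin{defi}
A sheaf on $U$ is \emph{good} if it is ind-smooth and $\Gamma_K^0$ acts on its stalk at $\delta$ through a pro-$\ell$ quotient. A complex is good if its cohomology sheaves are.
\end{defi}

Good sheaves are stable under kernels, cokernels, extensions, direct sums and extension of $K$. Hence good complexes are stable under cones, direct summands and colimits.

\begin{lem}\label{lem-field}
A good sheaf on $U_{K'}$ is constant on $\wt U_{K'}$.
\end{lem}

\begin{proof}
We may assume that it is smooth. A normal $\ell$-subgroup acts trivially on an irreducible representation in characteristic $\ell$. So the irreducible subquotients come from representations of $\Gamma_k$, and they are constant on $\wt U_{K'}$. We conclude because $H^1(\wt U_{K'},\Lambda)=H^1(\wt U,\Lambda)=0$.
\end{proof}

\begin{lem}\label{lem-integrate}
Let $Y$ be a $K$-scheme of finite type and $\mc F$ a complex on $U\times Y$ whose restriction to $U\times y$ is good for every geometric point $y$ of $Y$. Then $R\mathrm{pr}_{U!}\mc F$ is good.
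\end{lem}

\begin{proof}
We may assume that $\mc F$ is a sheaf. Suppose that it vanishes over all points of $Y$ of dimension $>d$. We use induction on $d$.

Let $\xi\in Y$ have dimension $d$, let $j:U\times\xi\to U\times Y$ be the inclusion, and put $\mc F^\xi=j_*j^*\mc F$ (not derived). By Lemma \ref{lem-field}, the inverse image of $j^*\mc F$ on $\wt U\times\xi$ comes from a sheaf on $\xi$. Let $\mc G$ be the direct image of that sheaf on $Y$. By smooth base change, the inverse image of $\mc F^\xi$ on $\wt U\times Y$ comes from $\mc G$. The group $\pi_1(U)$ acts on $\mc G$, and $\Gamma_K^0$ acts through its maximal pro-$\ell$ quotient. So $\mc F^\xi$ satisfies the hypothesis of the lemma. It also satisfies the conclusion, since $R^i\mathrm{pr}_{U!}\mc F^\xi$ corresponds to the $\pi_1(U)$-module $H^i_c(Y,\mc G)$.

The support of a local section of $\mc F$ has constructible image in $Y$, and this image contains only finitely many points of dimension $d$. We thus get a morphism $\mc F\to\bigoplus_\xi\mc F^\xi$. Its kernel and cokernel satisfy the hypothesis and vanish over the points of dimension $\ge d$.
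\end{proof}

\begin{lem}\label{lem-lines}
Let $\mc F$ be a sheaf on $U^I$. Suppose that its restriction to $U_{K'}\times t$ is ind-smooth for all $i\in I$, all $K'$ and all $t\in U^{I\sm\{i\}}(K')$. Then $\mc F$ is ind-smooth. The same holds with $\eta$ in place of $U$.
\end{lem}

\begin{proof}
Let $x$ be a geometric point. Replace its coordinates, one after the other, by points which are generic over everything chosen before. This gives a specialization from a geometric generic point to $x$ which is bijective on stalks. By normality, any two such specializations differ by an automorphism of the geometric generic point. So they are all bijective on stalks, and the case of an arbitrary specialization follows.
\end{proof}

\subsection{Systems of sheaves}

\begin{defi}
A \emph{system} on $U$ consists of a sheaf $\mc K_{I,W}$ on $U^I$ for every finite set $I$ and every family $W=(W_i)_{i\in I}$ of representations of $\wh G$, which is a linear functor of each $W_i$, together with fusion isomorphisms
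$$\Delta_\zeta^*\mc K_{I,W}\simeq\mc K_{J,W^\zeta},\qquad W^\zeta_j=\bigotimes_{\zeta(i)=j}W_i ,$$
for all maps $\zeta:I\to J$, where $\Delta_\zeta:U^J\to U^I$ is induced by $\zeta$. These isomorphisms must be functorial and compatible with composition.

A \emph{line sheaf} of the system is the restriction of some $\mc K_{I,W}$ to some $U_{K'}\times t$ as in Lemma \ref{lem-lines}. The system is \emph{good} if all its line sheaves are good.
\end{defi}

The next proposition is the argument of \cite[Sections 3--4]{xue}.

\begin{prop}\label{prop-zorro}
If every line sheaf of a system, over every $K'$, is constant on $\delta\times_KK'$, then every line sheaf is ind-smooth.
\end{prop}

\begin{proof}
Fixing some legs at a $K'$-point gives a system on $U_{K'}$ which satisfies the same hypothesis. So it suffices to show that $\mathrm{sp}:\mc F_s\to\mc F_\delta$ is bijective for $\mc F=\mc K_{\{1\},W}$ and $s\in U(K)$. Let $S=\{\delta,s\}$ be the spectrum of a valuation ring of $\ov{K(X)}$ above $s$. Its powers are normal and integral. Put $\mc G=\mc K_{\{1,2,3\},(W,W^*,W)}$. Coevaluation and evaluation give morphisms
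$$\mathrm{cr}:\mc F\boxtimes\Lambda\to\mc G|_{U\times\Delta(U)},\qquad \mathrm{an}:\mc G|_{\Delta(U)\times U}\to\Lambda\boxtimes\mc F ,$$
whose composition on the small diagonal is the identity.

By hypothesis $\mc G$ is constant on $\delta^2\times s$, say with value $A$. We claim that it is also constant on $\delta^3$, say with value $A'$. By Lemma \ref{lem-lines} it suffices to check this at the generic point. Let $\Omega_J$ be the function field of $\delta^J$. By hypothesis, the absolute Galois groups of $\Omega_1\ov{\Omega_{23}}$ and of $\Omega_2\ov{\Omega_{13}}$ act trivially. The first is the kernel of the map from the Galois group of $\Omega_{123}$ to that of $\Omega_{23}$. The second surjects onto the Galois group of $\Omega_{23}$, because $\Omega_2\ov{\Omega_{13}}=\mathrm{Frac}(\Omega_{23}\otimes_{\Omega_3}\ov{\Omega_{13}})$ is a regular extension of $\Omega_{23}$. This proves the claim.

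On a normal integral scheme, a morphism to a constant sheaf which is given on a dense open subset extends uniquely. So we obtain morphisms $\mc G\to A$ on $S^2\times s$ and $\mc G\to A'$ on $S^3$. On $S^2\times s$ the second factors through the first.

An element $b\in\mc F_\delta$ gives a section $\mathrm{cr}(b)$ of $\mc G$ on $\delta\times\Delta(S)$. Let $a(b)\in A$ be the image of its germ at $(\delta,s,s)$. View $a(b)$ as a germ at the point $\Delta(\delta)\times s$, and put $r(b)=\mathrm{an}(a(b))\in\mc F_s$. We show that $r$ is inverse to $\mathrm{sp}$.

Let $b\in\mc F_s=\Gamma(S,\mc F)$. The germ of $\mathrm{cr}(b)$ at $(s,s,s)$ extends to $S\times s\times s$ and to $\Delta(S)\times s$. Both extensions have the same constant image in $A$, namely $a(\mathrm{sp}\,b)$. Applying $\mathrm{an}$ to the second one, we get a section of the constant sheaf $\mc F_s$ on $S$ whose values are $b$ and $r(\mathrm{sp}\,b)$. So $r\circ\mathrm{sp}=\Id$.

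Let $b\in\mc F_\delta$. The section $\mathrm{cr}(b)$ has a constant image $a'\in A'$, which is also the image of $a(b)$. On $\Delta(\delta)\times S$, the composition of $\mathrm{an}$ with $\mc F|_S\to\mc F_\delta$ factors through a map $A'\to\mc F_\delta$. Computed at $\Delta(\delta)\times s$, the image of $a'$ under this map is $\mathrm{sp}(r(b))$. Computed on the small diagonal, it is $\mathrm{an}(\mathrm{cr}(b))=b$.
\end{proof}

\subsection{Systems with partial Frobenius morphisms}

\sssec{}\label{def-frob}
Let $\phi=\Frob_X^m\times\Id_K$ for some $m\ge1$, and let $U'\subset U\cap\phi^{-1}(U)$ be a dense open subscheme. For $J\subset I$, let $\phi_J$ act by $\phi$ on the coordinates in $J$. A \emph{Frobenius structure} on a system is a family of isomorphisms
$$F_J:\phi_J^*\mc K_{I,W}\simeq\mc K_{I,W}\quad\text{over }U'^J\times U^{I\sm J},$$
functorial in $W$, such that $F_{J\sqcup J'}$ is the composition of $F_J$ and $F_{J'}$, and such that fusion identifies $F_{\zeta^{-1}(J)}$ with $F_J$.

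Let $Y$ be an integral $K$-variety with a morphism to $U^J$. Let $\mc F$ be the inverse image on $U\times Y$ of $\mc K_{\{1\}\sqcup J,W}$, and put $V=W_1$, $n=\dim V$. For all but finitely many $v\in X(k)$, the finite $\phi$-orbit of $v$ lies in $U'$. For such $v$, let $d$ be the length of the orbit and let $\Phi:\phi^{d*}\mc F\simeq\mc F$ be the $d$-th iterate of $F_{\{1\}}$. It is defined over $U''\times Y$ for a neighbourhood $U''$ of $v$.

The following is the Eichler--Shimura relation of \cite[Proposition 7.1]{vincent} (see also \cite{xz}). We give a proof without denominators.

\begin{lem}\label{lem-ES}
There are endomorphisms $S_0=\Id,S_1,\dots,S_n$ of $\mc F$, commuting with $\Phi$, such that $\sum_{i=0}^n(-1)^iS_{n-i}\Phi^i=0$ on $\mc F|_{v\times Y}$.
\end{lem}

\begin{proof}
Let $S_i$ be the operator which creates two legs at $v$ with the representations $\wedge^iV$ and $(\wedge^iV)^*$, applies the $d$-th iterate of the partial Frobenius of the first one, and annihilates them. It commutes with $\Phi$.

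For a representation $A$, let $\mc K(A)$ be the sheaf on $v\times Y$ obtained by putting $A$ in place of $V$. By fusion, $\mc K(A\otimes A')$ has an endomorphism $\Phi_A$, natural in $A$ and $A'$, and $\Phi_{A_1\otimes A_2}=\Phi_{A_1}\Phi_{A_2}=\Phi_{A_2}\Phi_{A_1}$. For an endomorphism $u$ of $V\otimes A$, let $t_A(u)\in\mathrm{End}\,\mc K(V)$ be the partial trace of $\Phi_A\circ u$ over $A$, formed with coevaluation and evaluation. Then $t_{\wedge^iV}(\Id)=S_i$. For $f:A\to A'$ and $h:V\otimes A'\to V\otimes A$, naturality gives $t_A(h\circ(1\otimes f))=t_{A'}((1\otimes f)\circ h)$.

Let $m_i:V\otimes\wedge^{i}V\to\wedge^{i+1}V$ be the product, $m_i'$ the coproduct in the other direction, and $u_i=m'_im_i$. If $\sigma$ is the flip of $V\otimes V$, then
$$u_i=\Id-(1\otimes m_{i-1})(\sigma\otimes1)(1\otimes m'_{i-1}).$$
Put $T_i=t_{\wedge^iV}(u_i)$. We obtain
$$T_i=S_i-t_{V\otimes\wedge^{i-1}V}\big((1\otimes u_{i-1})(\sigma\otimes1)\big)=S_i-\Phi T_{i-1},$$
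by taking the trace first over $\wedge^{i-1}V$ and then over $V$. Since $T_0=\Id$ and $T_n=0$, the relation follows.
\end{proof}

\begin{prop}\label{prop-frob}
A system which has a Frobenius structure is good.
\end{prop}

\begin{proof}
Up to extension of the base field, a line sheaf is the restriction of a sheaf $\mc F$ as in \ref{def-frob} to $U_{K'}$, with $K'=\ov{K(Y)}$. We may replace $Y$ by any variety which is dominant and generically finite over it. Let $C=\eta\times_KK'$. Its closed points are the elements of $X(K')\sm X(K)$, and $\phi$ permutes them with infinite orbits. By Proposition \ref{prop-zorro}, it suffices to show that $\mc F|_C$ is ind-smooth and that $\Gamma^0_{K'}$ acts trivially on its generic stalk.

Step (1): the specialization map at a closed point $x$ of $C$ is injective. Let $a$ be in its kernel. After replacing $Y$, the point $x$ is a dominant morphism $Y\to U$, and $a$ is a section of $\mc F$ on $U\times Y$ supported on the graph of $x$. Choose $y_0\in Y(K)$ such that $v=x(y_0)$ is as in \ref{def-frob}. The section $\Phi^ia$ is supported on $Z_i=\{(u,y):\phi^{di}(u)=x(y)\}$. The $Z_i$ are distinct irreducible hypersurfaces through $(v,y_0)$. By Lemma \ref{lem-ES}, the section $\sum(-1)^iS_{n-i}\Phi^ia$ vanishes at $(v,y_0)$, hence at the generic point of $Z_n$. There it equals $\pm\Phi^na$. So $a$ vanishes at $x$.

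Step (2): it is surjective. Any element of the generic stalk lies in a smooth subsheaf $\mc L_0$ of $\mc F|_\Omega$, for some dense open $\Omega\subset U\times Y$. Choose a closed point $(v,y_0)\in\Omega$ with $v$ as in \ref{def-frob}. The subsheaves $\mc L_i=\Phi^i(\phi^{di*}\mc L_0)$ are smooth near $(v,y_0)$. By Lemma \ref{lem-ES} we have $\mc L_n\subset\sum_{i<n}S_{n-i}\mc L_i$ at that point, hence at the generic point. Applying $\Phi$ repeatedly, we get at the generic point
\begin{equation}\label{eq-finite}
\mc L_j\subset\sum_{i<n}\Lambda[S_1,\dots,S_n]\,\mc L_i\qquad\text{for all }j\ge0 .
\end{equation}
So there is a finite set $\Sigma$ of closed points of $C$ such that, at every closed point outside $\Sigma$, the image of the specialization map contains the generic stalks of all the $\mc L_j$. Given $x$, choose $j$ with $\phi^{-dj}(x)\notin\Sigma$. The isomorphism $\Phi^j$ shows that the image of the specialization map at $x$ contains the generic stalk of $\mc L_0$.

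Step (3): the monodromy. Let $F'$ be the finite Galois extension of $K'(X)$ cut out by $\mc L_0,\dots,\mc L_{n-1}$. By \eqref{eq-finite} it contains its inverse image under $\phi^d$, and the two are equal because they have the same degree. The branch locus of $F'$ is finite and stable under $\phi^d$, so it is defined over $\mathbb F_{q^{md}}$. Drinfeld's lemma \cite[\S 8.1]{lau} says that for a variety $U_0$ over a finite field, a finite \'etale covering of $U_{0,K'}$ which is isomorphic to its inverse image under the Frobenius of one of the two factors comes from $U_0$. So $F'$ comes from an extension of $k(X)$, and $\Gamma^0_{K'}$ acts trivially on $\mc L_0$.
\end{proof}

\section{Shtukas attached to parabolic correspondences}

This section proves Theorem \ref{thm-parabolic}. From now on we evaluate stacks only on perfect schemes. This does not affect \'etale cohomology, and it makes Frobenius invertible. We let $M$ denote a Levi subgroup of $G$ containing $T$. In this section $N$ may be any effective divisor on $X_K$.

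\subsection{Reminders on bundles and Satake sheaves}

\sssec{}
Let $H$ be a smooth connected affine group over $\Fq$ and $A=\sum A_xx$ an effective divisor on $X_K$. We denote by $\Bun_{H,A}$ the stack of $H$-bundles trivialized on $A$. The Frobenius $\mc E\mapsto\ta\mc E$ is an isomorphism $\Bun_{H,A}\to\Bun_{H,\Frob(A)}$ over $K$.

Let $\LL_xH\supset\LL_x^+H\supset\LL_x^{(r)}H$ be the loop group at $x$, the positive loop group and its $r$-th congruence subgroup. Let $H\to H'$ be a homomorphism, and let $h=(h_x)$ be a family of $K$-points of the $\LL_xH'$, almost all trivial. Suppose that the image of $\LL^{(A_x)}_xH$ lies in $h_x(\LL_x^{(N_x)}H')h_x^{-1}$ for all $x$, which holds for $A$ large. Extending the structure group and regluing by $h$ then gives a morphism
$$\Bun_{H,A}\to\Bun_{H',N},\qquad\mc E\mapsto\mc Eh ,$$
which we call a \emph{translation}. Translations are stable under composition, and $\ta(\mc Eh)=\ta\mc E\,\ta h$.

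\sssec{}\label{contractible}
We call a morphism $f$ \emph{contractible} if it is a composition of torsors under vector bundle stacks, that is, under Picard stacks which are locally of the form $[\mc V^1/\mc V^0]$ for vector bundles $\mc V^i$. Then $f_!f^*$ is the identity up to a locally constant even shift.

Let $H\to\ov H$ be a smooth surjection whose kernel has a filtration by normal subgroups of $H$ with graded pieces $\mathsf V$ that are linear representations of $\ov H$. Then $\Bun_{H,A}\to\Bun_{\ov H,A}$ is contractible: each step is a torsor under $R\Gamma(X,\mathsf V_{\mc E}(-A))[1]$. Over the locus where all the $H^1(X,\mathsf V_{\mc E}(-A))$ vanish, each step is a gerbe banded by a vector bundle, so the diagonal of this morphism is contractible too.

\sssec{}\label{satake}
For a family $W=(W_i)_{i\in I}$ of representations of $\wh M$, let $\mc S_W$ be the Satake sheaf on the Beilinson--Drinfeld Grassmannian $\Gr_{M,I}$. It is exact in $W$ and compatible with fusion and convolution (\cite{mv}, \cite[Th\'eor\`eme 1.17]{vincent}).

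Let $P\subset M$ be a parabolic subgroup with Levi quotient $L$, and consider
$$\Gr_{M,I}\xleftarrow{\ i\ }\Gr_{P,I}\xrightarrow{\ \pi\ }\Gr_{L,I}.$$
The parts of $\Gr_{P,I}$ of given total degree form a stratification of $\Gr_{M,I}$, which is finite on the support of $\mc S_W$. In each degree, $\pi_!i^*\mc S_W$ is equivariantly isomorphic, up to a shift, to the Satake sheaf of $W|_{\wh L}$ (\cite[\S 15]{br}, \cite[Section 3]{cusp}).

\subsection{Good correspondences}

\sssec{}
A \emph{correspondence} for $(M,N)$ is an algebraic stack $\mc C$, locally of finite type over $K$, with two morphisms $c_1,c_2:\mc C\to\Bun_{M,N}$. Let $\Cht_{\mc C,I}$ classify a point $z$ of $\mc C$, points $(x_i)_{i\in I}$ of $X_K\sm N$, and a modification $c_1(z)\dra c_2(z)$ at the $x_i$ which respects the level structures. Let $\mf p$ be its projection to $(X_K\sm N)^I$ and put
$$\mc K^{\mc C}_{I,W}=R\mf p_!\,\mc S_W .$$
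In each degree the cohomology sheaves of these complexes form a system for $\wh M$. We say that $\mc C$ is \emph{good} if all these systems are good. A stack over $\mc C$ is a correspondence by composition. The usual stacks of shtukas arise from $\mc C=\Bun_{M,N}$ with $c_1(\mc E)=\mc E$ and $c_2(\mc E)=\ta\mc E$.

\begin{lem}\label{lem-perm}
\begin{enumerate}
\item If two among $\mc C$, an open substack and its complement are good, so is the third. An increasing union of good open substacks is good. An open and closed substack of a good correspondence is good.
\item If $\mc C$ has a morphism to a scheme of finite type whose geometric fibres are good, then $\mc C$ is good.
\item If $\mc C'\to\mc C$ is a torsor under a smooth affine group and $\mc C'$ is good, then $\mc C$ is good.
\item If $\mc C'\to\mc C$ is contractible, then $\mc C'$ is good if and only if $\mc C$ is.
\end{enumerate}
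\end{lem}

\begin{proof}
Part (1) follows from the excision triangle, (2) from base change and Lemma \ref{lem-integrate}, and (4) from the projection formula. For (3), let $H$ be the group. By smooth descent along the \v Cech nerve, $\mc K^{\mc C}_{I,W}$ is a colimit of shifts of the complexes $\mc K^{\mc C'}_{I,W}\otimes R\Gamma_c(H^n,\Lambda)$.
\end{proof}

\begin{defi}
Let $P_1,P_2$ be parabolic subgroups of $M$ containing $T$, with Levi factors $L_1,L_2$ containing $T$. Let $\theta:L_1\to L_2$ be an isomorphism given by conjugation by an element of $N_G(T)(\Fq)$. Put
$$H=\{(p_1,p_2)\in P_1\times P_2:\theta(\ov{p_1})=\ov{p_2}\},$$
where the bar denotes the projection to the Levi factor. For an $H$-bundle $\mc E$, let $\mc E_1,\mc E_2$ be the induced bundles under $P_1,P_2$. A \emph{parabolic correspondence} of type $H$ is a correspondence of the form
$$\mc C=\Bun_{H,A},\qquad c_1(\mc E)=\mc E_1h_1,\qquad c_2(\mc E)=\ta\mc E_2\,h_2 ,$$
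where $h_1,h_2$ are arbitrary and $A$ is such that these translations are defined.
\end{defi}

\begin{thm}\label{thm-parabolic}
Every parabolic correspondence is good.
\end{thm}

By Lemma \ref{lem-perm}(3) we may enlarge $A$ when proving this. We begin with the case in which partial Frobenius morphisms exist.

\begin{lem}\label{lem-base}
Theorem \ref{thm-parabolic} holds when $P_1=P_2=M$.
\end{lem}

\begin{proof}
Here $\mc C=\Bun_{M,A}$, $c_1(\mc E)=\mc Eh_1$ and $c_2(\mc E)=\theta(\ta\mc E)h_2$. Let $D$ be a finite set containing the supports of $N$, $A$, $\Frob(A)$, $h_1$ and $h_2$. For $J\subset I$, we can compute $\mc K^{\mc C}_{I,W}$ on the stack of chains $\mc Eh_1\dra\mc F\dra\theta(\ta\mc E)h_2$, in which the first modification is at the legs in $J$ and the second at the other legs. Suppose that the legs in $J$ and their images under $\Frob$ avoid $D$. Then $\mc F=\mc E'h_1$ for a unique modification $\mc E\dra\mc E'$ at these legs. We send the chain to
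$$\mc E'h_1\dra\theta(\ta\mc E)h_2\dra\theta(\ta\mc E')h_2 .$$
This is the partial Frobenius morphism of \cite[Section 3]{vincent}. It is an isomorphism of perfect stacks over $\Frob_J$. It identifies the Satake sheaves, once those of the legs in $J$ have been transported by $\theta$.

The automorphism $\theta$ has finite order $m$. Iterating $m$ times, we obtain isomorphisms $F_J$ as in \ref{def-frob}, with $U'$ the complement of $\bigcup_{0\le i\le m}\Frob^{-i}(D)$. By construction they are functorial and compatible with fusion, and moving $J$ and then $J'$ is the same as moving $J\sqcup J'$. So Proposition \ref{prop-frob} applies.
\end{proof}

\subsection{Pairs of parabolic reductions}

\sssec{}\label{def-Z}
Let $P_1,P_2\subset M$ be parabolic subgroups containing $T$, and put $P=P_1\times P_2$. Consider a fibre product
$$\mc Z=\Bun_{P_1,A_1}\times_{\Bun_{M,N}}\Bun_{P_2,A_2}$$
formed with translations $h_1,h_2$. For $w\in N_M(T)(\Fq)$ put
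$$H_w=\{(p_1,p_2)\in P:p_1w=wp_2\}\simeq P_1\cap wP_2w^{-1}.$$
This group is smooth and connected. A \emph{chart} of $\mc Z$ is a morphism $\Bun_{H_w,A}\to\mc Z_{K'}$, for some $w$, $K'$ and $A$, whose compositions with the two projections are translations.

\begin{prop}\label{prop-unfold}
Give $\mc Z$ any structure of correspondence, for any Levi subgroup and any level. If all its charts are good, then $\mc Z$ is good.
\end{prop}

\begin{proof}
Let $D_0$ be the union of the supports of $N,A_1,A_2,h_1,h_2$. A point of $\mc Z$ is a $P$-bundle $\mc E=(\mc E_1,\mc E_2)$ with level structures, together with an isomorphism $\gamma$ between the two induced $M$-bundles outside $D_0$. It is subject to the following condition at every $x$: in trivializations on the formal disc which extend the level structures,
\begin{equation}\label{eq-local}
\gamma\in h_{1,x}\,(\LL_x^{(N_x)}M)\,h_{2,x}^{-1}.
\end{equation}

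Step (1): we fix the generic relative position. The condition that $\gamma$ takes values in a given closed $P$-stable subset of $M$ is closed on $\mc Z$. By Lemma \ref{lem-perm}(1) we may restrict to the locus where $\gamma$ lies generically in a given orbit $O=P_1wP_2$.

The map $\pi:P\to O$, $\pi(p_1,p_2)=p_1^{-1}wp_2$, is an $H_w$-torsor. It has a section over the open Bruhat cell of $O$. Choose a nonzero function $f$ on the affine variety $\ov O$ whose nonvanishing locus lies in that cell. Let $f_1,\dots,f_n$ be $P(k)$-translates of $f$ which form a basis of the span of all its translates. Their nonvanishing loci $O_a$ cover exactly $O$, and $\pi$ has a section $s_a$ over each $O_a$.

Step (2): we fix the points where the position degenerates. The family $(f_a(\gamma))_a$ is a section of a vector bundle associated with $\mc E$. It is nonzero on each fibre, and by \eqref{eq-local} it becomes regular after twisting by a fixed multiple of $D_0$. The locus in $\mc Z\times\Sym^dX$ where this section vanishes on the divisor is closed. Hence the degree of its divisor of zeros is upper semicontinuous. On the locus where this degree is $d$, the divisor of zeros defines a morphism of perfect stacks to $\Sym^dX$. By Lemma \ref{lem-perm}(1) and (2), after extending $K$, we may therefore fix the integers $n_x=\min_a\mathrm{val}_xf_a(\gamma)$ for all $x$.

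Let $D$ be the union of $D_0$ and of the points with $n_x\ne0$. Outside $D$ the isomorphism $\gamma$ takes values in $O$. So it amounts to a reduction of $\mc E|_{X\sm D}$ to $H_w$.

Step (3): we fix the local data. Let $r$ be large. By Lemma \ref{lem-perm}(3) we may add a trivialization of $\mc E$ on $rD$ which extends the level structures. For $x\in D$, the least index $a_x$ at which the minimum $n_x$ is attained is then well defined. By Lemma \ref{lem-perm}(1) we may fix these indices. Call the resulting stack $\mc Z'$.

Let $\Omega_x\subset\LL_xO_{a_x}$ be the scheme of loops which satisfy \eqref{eq-local} and these conditions on valuations. It does not depend on $r$ and is stable under $\LL_x^{(r)}P$. Put
$$\wt\Omega_x=\LL_x^+H_w\cdot s_{a_x}(\Omega_x)\subset\LL_xP .$$
Every regular function on the affine variety $\pi^{-1}(O_{a_x})\simeq H_w\times O_{a_x}$ has a pole of bounded order on $\wt\Omega_x$. Such a function is the quotient of a function on $P$ by a power of $f_{a_x}\circ\pi$. So, for $r$ large, right multiplication by $\LL_x^{(r)}P$ changes the coordinates of the $H_w$-component only by integral amounts. In other words $\wt\Omega_x$ is stable under $\LL_x^{(r)}P$. We choose $r$ so that this holds for each of the finitely many possible $a_x$. Then
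$$Y=\prod_{x\in D}\wt\Omega_x/\LL_x^{(r)}P$$
is a bounded locally closed subscheme of $\prod_x\LL_xP/\LL_x^{(r)}P$, so it is of finite type.

Let $\Bun_{H_w,\infty D}$ classify $H_w$-bundles trivialized on the formal discs at $D$. Take a point of $\mc Z'$ and extend its trivialization from $rD$ to the formal discs. Then the $s_{a_x}(\gamma)$ trivialize the $H_w$-reduction on the punctured discs, and gluing gives a point of $\Bun_{H_w,\infty D}$. Conversely, a point $\mc F$ of $\Bun_{H_w,\infty D}$ and an element $p\in\prod\wt\Omega_x$ give the point $\mc Fp$ of $\mc Z'$, with $\gamma=\pi(p)$ on the discs. These two constructions yield
$$\mc Z'\simeq\Bun_{H_w,\infty D}\times^{\prod_{x\in D}\LL_x^+H_w}Y .$$
For $r'$ large the groups $\LL_x^{(r')}H_w$ act trivially on $Y$. Then $\Bun_{H_w,r'D}\times Y\to\mc Z'$ is a torsor under a smooth affine group. The geometric fibres of its source over $Y$ are charts. We conclude by Lemma \ref{lem-perm}(2) and (3).
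\end{proof}

\subsection{Proof of Theorem \ref{thm-parabolic}}

We use induction on $\dim M$, for all $K$ and $N$ at once. By Lemma \ref{lem-base} we may assume $P_1\ne M$. Put $L=L_1$ and identify $L_2$ with $L$ by $\theta$. Let $D$ be a finite set containing the supports of $N$, $A$ and $h_1$. We enlarge $A$ so that its support is $D$, and we put $U'=X_K\sm D$.

\sssec{}\label{rotation}
We first move the legs to $L$, assuming that they lie in $U'$. A point of $\Cht_{\mc C,I}$ consists of $\mc E_1\in\Bun_{P_1,A}$, $\mc E_2\in\Bun_{P_2,A}$, an isomorphism $\mc E_{2,L}\simeq\mc E_{1,L}$ in $\Bun_{L,A}$, and a modification $\mc E_1h_1\dra\ta\mc E_2h_2$. Near the legs the translation $h_1$ is trivial, so we may stratify as in \ref{satake}. On each stratum the modification factors uniquely as a modification $\mc E_1\dra\mc E_1'$ of $P_1$-bundles, followed by an isomorphism $\mc E'_1h_1\simeq\ta\mc E_2h_2$.

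Let $\mc Z$ be the stack of triples $(\mc E'_1,\ta\mc E_2,\mc E'_1h_1\simeq\ta\mc E_2h_2)$. It has the form considered in \ref{def-Z}. We make it a correspondence for $(L,A)$ by setting
$$c_1=\mc E_{2,L},\qquad c_2=\mc E'_{1,L}.$$
Forget $\mc E_1$, but remember the modification $\mc E_{2,L}\simeq\mc E_{1,L}\dra\mc E'_{1,L}$. This maps the disjoint union of the strata to $\Cht_{\mc Z,I}$, and the map is the twist of $\pi:\Gr_{P_1,I}\to\Gr_{L,I}$ by $\mc E'_1$. By \ref{satake}, the complex $\mc K^{\mc C}_{I,W}|_{U'^I}$ is therefore a finite successive extension of shifts of direct summands of $\mc K^{\mc Z}_{I,W|_{\wh L}}$.

\sssec{}\label{Z-good}
We show that $\mc Z$ is good. Let $H'$ be the image of
$$H_w\to L\times L,\qquad(p_1,p_2)\mapsto(\theta^{-1}(\ov{p_2}),\ov{p_1}).$$
Comparing root subgroups, we see that $H'$ is the group attached to the parabolic subgroups $\theta^{-1}(L_2\cap w^{-1}P_1w)$ and $L_1\cap wP_2w^{-1}$ of $L$, and to the isomorphism $\mathrm{Ad}(w)\circ\theta$ between their Levi factors. The kernel of $H_w\to H'$ is the intersection of the unipotent radicals of $P_1$ and $wP_2w^{-1}$. Filter it by the weights of the sum of two cocharacters of $T$ defining these parabolic subgroups. By \ref{contractible}, the morphism $\Bun_{H_w,A'}\to\Bun_{H',A'}$ is contractible for every $A'$.

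Consider a chart of $\mc Z$, and write its points in the form $\ta\mc F$. Then $c_1$ is a translation of $\mc F$ through the first component of $H_w\to L\times L$, and $c_2$ is a translation of $\ta\mc F$ through the second. After enlarging its level, the chart is thus contractible over a parabolic correspondence of type $H'$ for $L$. It is good by induction and Lemma \ref{lem-perm}. By Proposition \ref{prop-unfold}, $\mc Z$ is good.

By \ref{rotation}, the systems attached to $\mc C$ are good over $U'$. This holds for every $h_1$ supported on $D$, and over every extension of $K$.

\sssec{}
It remains to allow legs in $D\sm N$. Consider a line sheaf, over $K'$, of a system attached to $\mc C$. Some of its fixed legs may lie in $D\sm N$. Restrict the moving leg to $U'$, and perform first the modification of $\mc E_1h_1$ at $D\sm N$.

Enlarge the multiplicities of $A$, which is allowed by the proof of Lemma \ref{lem-perm}(3). Then this first modification is described by a point $h$ of a fixed projective subvariety $Y\subset\prod_{x\in D\sm N}\LL_xM/\LL_x^+M$, and its Satake sheaf comes from $Y$. The fibre over $h$ is the stack of shtukas, with the remaining legs, of the parabolic correspondence in which $h_1$ is replaced by $h_1h$. By \ref{Z-good} and Lemma \ref{lem-integrate}, our line sheaf is good on $U'_{K'}$.

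By Lemma \ref{lem-field}, every line sheaf is then constant on $\delta\times_KK'$. By Proposition \ref{prop-zorro} it is ind-smooth on $(X_K\sm N)_{K'}$. The condition on the generic stalk is already known, so it is good. \qed

\section{Smoothness of the truncated cohomology sheaves}

In this section $N$ is defined over $\Fq$, and Levi subgroups are standard. We denote by $\Delta_M$ the set of simple roots of $M$ and by $P_M$ the standard parabolic subgroup of $G$ with Levi factor $M$.

\subsection{Reminders on the Harder--Narasimhan stratification}

\sssec{}
For rational coweights, we write $\nu\le_M\lambda$ if $\lambda-\nu$ is a nonnegative combination of the simple coroots of $M$. We use the following facts from \cite{behrend} and \cite{schieder}. An $M$-bundle $\mc E$ has a unique reduction to a standard parabolic subgroup whose Levi bundle is semistable and whose slope is positive on the simple roots outside the Levi factor. Its slope $\nu(\mc E)\in X_*(T)_{\mathbb Q}$ is the type of $\mc E$. The slope of any parabolic reduction is $\le_M\nu(\mc E)$. The locus $\Bun_M^{\le\lambda}$ where $\nu(\mc E)\le_M\lambda$ is open and of finite type.

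Let $L\subset M$, and let $Q$ be the standard parabolic subgroup of $M$ with Levi factor $L$. We denote by $\Bun_Q^{\le\lambda}$ the inverse image of $\Bun_L^{\le\lambda}$. The next lemma is well known; compare \cite{dg}.

\begin{lem}\label{lem-closed}
If $\s{\alpha,\lambda}>0$ for all $\alpha\in\Delta_M\sm\Delta_L$, then $\Bun_Q^{\le\lambda}\to\Bun_M^{\le\lambda}$ is a closed immersion of perfect stacks. Its image is the locus $\nu(\mc E)\le_L\lambda$.
\end{lem}

\begin{proof}
If $\nu\le_L\lambda$, then $\s{\alpha,\nu}\ge\s{\alpha,\lambda}>0$ for $\alpha\in\Delta_M\sm\Delta_L$. By uniqueness of the canonical reduction, the morphism is radicial and has the stated image. Over $\Bun_M^{\le\lambda}$, every $Q$-reduction with the same rational degree as $\lambda$ lies in $\Bun_Q^{\le\lambda}$. This degree is maximal, so such reductions cannot degenerate. Hence the morphism is proper.
\end{proof}

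\begin{lem}\label{lem-slope}
There is an integer $e\ge0$, depending only on $G$ and $X$, with the following property. Let $L$ be a Levi subgroup, $\mathsf V\subset\mf g^*$ the eigenspace of a nontrivial character $\chi$ of the maximal central torus of $L$, and $\mc E$ a semistable $L$-bundle of slope $\nu$. Then every line subbundle $\mc A\subset\mathsf V_{\mc E}$ has degree at most $\s{\chi,\nu}+e$. If $p$ is good, we can take $e=0$.
\end{lem}

\begin{proof}
Semistable $L$-bundles form a bounded family up to twisting by the central torus, and such a twist does not change $\deg\mc A-\s{\chi,\nu}$. This gives the first assertion.

Let $p$ be good. We check that $L$ has finitely many orbits on $\mathsf V$ and that they are separable. The question depends only on $G^{\rm ad}$. So we may assume that $G$ is a product of general linear groups and of simply connected groups not of type $A$. Then $\mf g^*\simeq\mf g$, and the nilpotent orbits are finite in number and separable \cite[\S 2]{jantzen}. An element $v\in\mathsf V$ is nilpotent, and
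$$T_v(Gv)\cap\mathsf V=[\mf g,v]\cap\mathsf V=[\mf l,v].$$
So $Lv$ is separable and open in $Gv\cap\mathsf V$, as required.

We now follow Ramanan--Ramanathan \cite{rr}. Let $Lv$ be the orbit in which $\mc A$ lies generically. If $v$ is semistable for the derived group of $L$, a homogeneous invariant which is nonzero at $v$ gives $\deg\mc A\le\s{\chi,\nu}$. Otherwise let $Q\subset L$ be the Kempf parabolic subgroup of $v$. By \cite[\S 1]{rr}, there are a $Q$-stable subspace containing $v$ and a homogeneous polynomial on it, of some degree $d>0$, which is nonzero at $v$ and semi-invariant under $Q$. Its character is $d\chi+\chi'$, where $\chi'$ is dominant for $Q$ and trivial on the central torus of $L$. The stabilizer of $v$ is smooth and lies in $Q$, so we have an equivariant morphism $Lv\to L/Q$. It gives a reduction $\mc E_Q$ at the generic point of the curve, hence everywhere. The polynomial gives a nonzero map $\mc A^{\otimes d}\to(d\chi+\chi')(\mc E_Q)$. Since $\deg\chi'(\mc E_Q)\le0$ by semistability, the inequality follows.
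\end{proof}

\subsection{Passage to Levi subgroups}

\sssec{}
Fix $e$ as in Lemma \ref{lem-slope}, with $e=0$ if $p$ is good, and put $b=c+e$. For $h\in\prod_{x\in N}\LL^+_xG(K)$, consider the following parabolic correspondence for $(G,N)$:
$$\mc C_{M,h}=\Bun_{P_M,N}\times_{\Bun_{M,N}}\Bun_{P_M,N},\qquad c_1=\mc E_1h,\qquad c_2=\ta(\mc E_2h).$$
We call a locally closed substack $Z\subset\Bun_M$ \emph{good} if $\mc C_{M,h}\times_{\Bun_M}Z$ is good for all $K$ and $h$. By Theorem \ref{thm-parabolic}, every connected component of $\Bun_M$ is good. For $M=G$ and $h=1$, this correspondence gives the stack of $G$-shtukas whose underlying bundle lies in $Z$.

\begin{lem}\label{lem-levi}
Let $L\subset M$, and suppose that $\s{\alpha,\lambda}>\max(b,0)$ for all $\alpha\in\Delta_M\sm\Delta_L$. Let $Z'$ be open and closed in $\Bun_L^{\le\lambda}$, and let $Z\subset\Bun_M$ be the image of $\Bun_Q\times_{\Bun_L}Z'$. If $Z'$ is good, so is $Z$.
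\end{lem}

\begin{proof}
Let $\mc E\in Z'$ have type $\nu$. Then $\s{\gamma,\nu}>b$ for every root $\gamma$ of the unipotent radical of $Q$. Let $\mathsf V$ be a graded piece of this radical, for the filtration by the weights of a central cocharacter of $L$. The canonical reduction of $\mc E$ filters $\mathsf V^*_{\mc E}$ by bundles to which Lemma \ref{lem-slope} applies. So the line subbundles of $\mathsf V^*_{\mc E}$ have degree $<-c$. By Serre duality, $H^1(X,\mathsf V_{\mc E}(-N))=0$. By \ref{contractible}, the diagonal of $\Bun_{Q,N}\to\Bun_{L,N}$ is contractible over $Z'$.

By Lemma \ref{lem-closed}, on $\mc C_{M,h}\times_{\Bun_M}Z$ the $M$-bundle has a canonical reduction to $Q$. Its position relative to the level structure defines a morphism to the scheme of maps $N\to M/Q$. A geometric point of this scheme is represented by some $m\in\prod_{x\in N}\LL^+_xM(K')$. The fibre over it is the part over $Z'$ of
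$$\Bun_{P_L,N}\times_{\Bun_{Q,N}}\Bun_{P_L,N},$$
with $h$ replaced by $m^{-1}h$. The morphism from this fibre to $\mc C_{L,m^{-1}h}\times_{\Bun_L}Z'$ is a base change of the diagonal above. We conclude by Lemma \ref{lem-perm}(4) and (2).
\end{proof}

\subsection{The range of truncations}

\sssec{}\label{fact}
For $\lambda\in X_*(T)$, let $\Bun_M^{\preceq\lambda}$ be the part of $\Bun_M^{\le\lambda}$ lying in the connected component indexed by the class of $\lambda$ in $\pi_1(M)$. Let $\mc R_M$ be the set of $\lambda\in X_*(T)$ such that $\s{\gamma,\lambda}\ge b\hgt(\gamma)-1$ for all positive roots $\gamma$ of $M$. A \emph{move} is a passage from $\lambda$ to $\lambda-\alpha^\vee$, where $\alpha\in\Delta_M$ and $\s{\alpha,\lambda}>b$. Let $\rho$ be the half-sum of the positive coroots of $M$.

We will use the following property of Cartan matrices twice. If $\xi=\sum t_\alpha\alpha^\vee$ has a positive coefficient, then there is $\alpha$ with $t_\alpha>0$ and $\s{\alpha,\xi}>0$. To see this, take the scalar product of $\xi$ with its positive part.

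\begin{lem}\label{lem-moves}
\begin{enumerate}
\item Moves preserve $\mc R_M$.
\item Let $\mu$ be a rational coweight with $\s{\alpha,\mu}\ge b$ for all $\alpha\in\Delta_M$. Let $\lambda$ be integral, with $\mu-\lambda\in\sum_{\alpha\in\Delta_M}[0,1)\alpha^\vee$. Then $\lambda$ is reached by moves from $\lambda+2n\rho$, for every $n\ge0$. In particular $\lambda\in\mc R_M$.
\item Every $\lambda\in\mc R_M$ is reached by moves from an integral $\lambda^+$ with $\s{\alpha,\lambda^+}\ge b$ for all $\alpha\in\Delta_M$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=\lambda-b\rho$. Then $\lambda\in\mc R_M$ means that $\s{\gamma,\kappa}\ge-1$ for all $\gamma>0$. Recall that $s_\alpha$ permutes the positive roots other than $\alpha$.

(1) If $\s{\alpha,\kappa}\ge1$, then $\kappa-\alpha^\vee$ lies on the segment from $\kappa$ to $s_\alpha\kappa$. This gives the inequalities for $\gamma\ne\alpha$. The one for $\alpha$ is clear.

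(2) Let $\lambda'\ne\lambda$ be the sum of $\lambda$ and of some simple coroots. Apply \ref{fact} to $\lambda'-\mu$. We find $\alpha$ such that $\alpha^\vee$ occurs in $\lambda'-\lambda$ and $\s{\alpha,\lambda'}>\s{\alpha,\mu}\ge b$. So a move brings $\lambda'$ closer to $\lambda$. The last assertion follows from (1), with $n$ large.

(3) If $\kappa$ is not dominant, then $\s{\alpha,\kappa}=-1$ for some simple $\alpha$, and $s_\alpha\kappa=\kappa+\alpha^\vee$. So $\lambda+\alpha^\vee$ lies in $\mc R_M$ and moves to $\lambda$. This process stays in a Weyl orbit, so it terminates.
\end{proof}

\begin{prop}\label{prop-good}
If $b\le0$, every Harder--Narasimhan stratum of $\Bun_M$ is good. If $b\ge1$, then $\Bun_M^{\preceq\lambda}$ is good for every $\lambda\in\mc R_M$.
\end{prop}

\begin{proof}
We use induction on $M$. Suppose $b\le0$. The unstable strata are good by Lemma \ref{lem-levi}, applied to the semistable loci of proper Levi subgroups. The connected components of $\Bun_M$ are good, so the semistable strata are good by Lemma \ref{lem-perm}(1).

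Suppose $b\ge1$. Consider a move from $\lambda\in\mc R_M$ to $\lambda-\alpha^\vee$, and define $L$ by $\Delta_L=\Delta_M\sm\{\alpha\}$. We claim that
$$Z=\Bun_M^{\preceq\lambda}\sm\Bun_M^{\preceq\lambda-\alpha^\vee}$$
is good. A bundle in $Z$ has type $\nu=\lambda-\sum t_\beta\beta^\vee$, with all $t_\beta\ge0$ and $t_\alpha<1$. Then $\s{\alpha,\nu}\ge\s{\alpha,\lambda}-2t_\alpha>0$. So its canonical reduction induces a reduction to $Q$. The degree of this reduction in $\pi_1(L)$ differs from the class of $\lambda$ by an integral multiple of $\alpha^\vee$. Hence $t_\alpha=0$, and the degree is the class of $\lambda$. Thus $Z$ is the substack attached in Lemma \ref{lem-levi} to $Z'=\Bun_L^{\preceq\lambda}$. As $\mc R_M\subset\mc R_L$, the claim follows by induction.

Now let $\lambda\in\mc R_M$, and take $\lambda^+$ as in Lemma \ref{lem-moves}(3). By the claim and Lemma \ref{lem-moves}(1) and (2), the stack $\Bun_M^{\preceq\lambda^++2n\rho}\sm\Bun_M^{\preceq\lambda}$ is good for every $n$. The union of these stacks is the complement of $\Bun_M^{\preceq\lambda}$ in a connected component of $\Bun_M$. Since this component is good, so is $\Bun_M^{\preceq\lambda}$.
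\end{proof}

\begin{thm}\label{thm-main}
For all $I,W,j$, and with coefficients in $\Lambda$, $\mc O_E$ or $E$, the following sheaves are smooth over $(X\sm N)^I$:
\begin{enumerate}
\item $\mc H^{j,\preceq\lambda}_{G,N,I,W}$, for every dominant $\lambda\in\mc R_G$;
\item $\mc H^{j,\le\mu}_{G,N,I,W}$, for every dominant $\mu$ with $\s{\alpha,\mu}\ge b$ for all simple roots $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
The lattice $\Xi$ acts freely on $\pi_1(G)$, with finitely many orbits. So we may work over one connected component of $\Bun_G$. We first check that the open substack in question is good. By Proposition \ref{prop-good}, only case (2) with $b\ge1$ needs an argument.

Lift $\mu$ to the rational coweight of $G$ whose central part is given by the component. Let $\lambda$ be the integral coweight in the class of the component with $\mu-\lambda\in\sum[0,1)\alpha^\vee$. By Lemma \ref{lem-moves}(2) we have $\lambda\in\mc R_G$, so $\lambda$ is dominant. Let $\nu\le\mu$ be the type of a bundle in the component. The coefficient of $\alpha^\vee$ in $\nu-\lambda$ is $<1$, and it is an integer when $\s{\alpha,\nu}>0$. So if it is positive, then $\s{\alpha,\nu}=0$ and $\s{\alpha,\nu-\lambda}\le0$. By \ref{fact}, no coefficient is positive. Hence our open substack is $\Bun_G^{\preceq\lambda}$, which is good.

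With coefficients in $\Lambda$ and $W$ an exterior tensor product, Lemma \ref{lem-lines} now shows that the cohomology sheaves are ind-smooth. They are constructible, hence smooth. Every representation of $\wh G^I$ over $\Lambda$ is a successive extension of exterior tensor products, so the theorem holds over $\Lambda$.

With coefficients in $\mc O_E$, consider the cone of a specialization map between stalks of $R\mf p_!\mc S_W$. Its cohomology modules are finitely generated. By the previous case, applied to the kernel and cokernel of a uniformizer on $W$, the uniformizer acts bijectively on them. So they vanish. The case of $E$ follows by choosing a lattice in $W$.
\end{proof}

\begin{cor}
Let $\mu$ be as in Theorem \ref{thm-main}(2), and take coefficients in $E$.
\begin{enumerate}
\item The cohomology sheaves without support $R^j\mf p_*\mc S_W$ of $\Cht^{\le\mu}_{G,N,I,W}/\Xi$ are smooth.
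\item The excursion operators on $C_c(\Bun_{G,N}(\Fq)/\Xi,E)$ \textup{(\cite{vincent}, \cite{finite})} attached to elements of the geometric fundamental group of $X\sm N$ preserve the subspace of functions supported on $\Bun_G^{\le\mu}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The Verdier dual of a Satake sheaf is a shift of a Satake sheaf, and duality exchanges $\mf p_!$ and $\mf p_*$.

(2) Such an operator is the composition of a creation operator, of the monodromy of an element of $\pi_1((X\sm N)_k^I)$ on $\mc H^0_{G,N,I,W}$, and of an annihilation operator. By the theorem all three are defined on the truncation of index $\mu$, whatever $I$ and $W$ are.
\end{proof}

\section{The bound is optimal}

In this section the coefficients are in $E$, and the centre of $G$ is a torus. Thus the simple roots take arbitrary integral values on $X_*(T)$.

\subsection{The case of semisimple rank one}

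\sssec{}\label{def-V}
Let $\alpha$ be the positive root. Every $p$ is good. Choose $\varpi\in X_*(T)$ with $\s{\alpha,\varpi}=1$, and let $V$ be the two-dimensional representation of $\wh G$ with highest weight $\varpi$. We take $I=\{1,2\}$ and $W=V\boxtimes V^*$. For $GL_2$ and $V$ standard, this is the case of Drinfeld's shtukas. Let $\mc K^\lambda$ be the complex on $(X\sm N)^2$ given by the cohomology with compact support of the stratum where the bundle has type $\lambda\in X_*(T)$.

\begin{prop}\label{prop-jump}
Suppose $2\le\s{\alpha,\lambda}\le c$. The Euler characteristic of the stalks of $\mc K^\lambda$ is everywhere at least its generic value, and it is not constant.
\end{prop}

\begin{proof}
Put $d=\s{\alpha,\lambda}$. We use iterated shtukas $\mc E\dra\mc E'\dra\ta\mc E$, with elementary modifications at $x$ and $y$. On them the Satake sheaf is constant, in an even degree.

A $B$-bundle consists of a $T$-bundle and of a torsor under the line bundle $\mc L$ associated with $\alpha$. An elementary modification at $x$ either pushes out this torsor along $\mc L\subset\mc L(x)$, or is the inverse of such an operation. Transport the canonical reduction of $\mc E$ to $\mc E'$ and $\ta\mc E$. On $\ta\mc E$ we get a reduction whose line bundle has degree at least $d-2>-d$. The degrees of two distinct reductions have sum at most $0$, so this is the canonical reduction. Hence the stratum is a disjoint union, indexed by $(G/B)(\mc O_N)$, of copies of the stack of such $B$-shtukas with level $N$.

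Put $\mc M=\mc L(-N)$, and define $\mc M'$ in the same way from $\mc E'$. There are two cases, which we count separately:
$$(-)\quad\mc M\supset\mc M'\subset\ta\mc M,\qquad\qquad(+)\quad\mc M\subset\mc M'\supset\ta\mc M .$$
In each case, by Lang's theorem, the coarse space of the corresponding $T$-shtukas of degree $\lambda$ is a finite \'etale covering of $(X\sm N)^2$.

Fix such a $T$-shtuka. Put $(\mc A,\mc B)=(\mc M',\ta\mc M)$ in case $(-)$, and $(\mc A,\mc B)=(\mc M,\mc M')$ in case $(+)$. There are two morphisms from $\mc A$-torsors to $\mc B$-torsors: the push-out $u$ along $\mc A\subset\mc B$, and the Frobenius-semilinear morphism $v$ given by $\tau$ and the other inclusion. The fibre over our $T$-shtuka is the kernel of $u-v$. Since $u$ is injective on $H^0$, this kernel is a gerbe, with finite group, over a unipotent group. Each of its connected components has Euler characteristic $1$. The automorphisms of the $T$-shtuka form a finite group, which fixes the neutral component. So it suffices to prove that all these kernels are connected when $(x,y)$ is generic, and that one of them is disconnected for some $(x,y)$.

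The group of components is that of the kernel of $u-v:H^1(\mc A)\to H^1(\mc B)$, and this map is surjective. Therefore its characters correspond to the linear forms $s$ on $H^1(\mc B)$ whose Artin--Schreier sheaf has trivial inverse image under $u-v$. This condition reads $(s\circ u)^q=s\circ v$. By Serre duality, $s$ is a morphism $\mc B\to\omega_X$. The condition says that the induced rational morphism $s_0:\mc M\to\omega_X$ equals $\ta s_0$ under the identification $\mc M\dra\ta\mc M$.

If $s\ne0$, the divisor $D$ of $s_0$ satisfies $\ta D-D=\pm(x-y)$. Summing multiplicities over the Frobenius orbit of $x$, we see that $y$ lies in this orbit. So the kernels are connected for generic $(x,y)$.

Now take any $y$, and put
$$m=c-d,\qquad x=\Frob^m(y),\qquad D=\sum_{0\le i<m}\Frob^i(y),\qquad\mc M=\omega_X(-D).$$
Then $\mc M(-x)=\ta\mc M(-y)$. So $\mc L=\mc M(N)$ is a rank one shtuka of degree $d$, in case $(-)$. A trivialization of $\omega_X(N)|_N$ over $\Fq$ gives it a level structure. It lifts to a $T$-shtuka of degree $\lambda$ of the required kind, because $\alpha:T\to\mathbb G_m$ splits. The inclusion $\ta\mc M\subset\omega_X$ is a nonzero solution $s$, so this kernel is disconnected.
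\end{proof}

\begin{thm}\label{thm-rank-one}
Let $\lambda\in X_*(T)$ be dominant. The sheaves $\mc H^{j,\preceq\lambda}_{G,N,I,W}$ are smooth for all $I,W,j$ if and only if $\s{\alpha,\lambda}\ge c-1$.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{thm-main}(1). Suppose that it fails, and choose $n\ge1$ with $\s{\alpha,\lambda}+2n\in\{c-1,c\}$. The truncation of index $\lambda+n\alpha^\vee$ has smooth cohomology. It is the union of the truncation of index $\lambda$ and of the strata of types $\lambda+i\alpha^\vee$, for $1\le i\le n$. By Proposition \ref{prop-jump}, the sum of the Euler characteristics of these strata is not constant. So the Euler characteristic of the truncation of index $\lambda$ is not constant, for $W=V\boxtimes V^*$.
\end{proof}

\subsection{General case}

\begin{thm}\label{thm-optimal}
Suppose $c\ge2$. Let $\alpha$ be a simple root of $G$, and let $\varepsilon,C>0$. There is a dominant rational coweight $\mu$, with $\s{\alpha,\mu}>c-\varepsilon$ and $\s{\beta,\mu}>C$ for the other simple roots $\beta$, such that some $\mc H^{j,\le\mu}_{G,N,\{1,2\},W}$ is not smooth.
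\end{thm}

\begin{proof}
Let $M$ be the Levi subgroup with $\Delta_M=\{\alpha\}$, and put $P=P_M$. Choose $W$ whose restriction to $\wh M^2$ contains the representation $V\boxtimes V^*$ of \ref{def-V}. Then choose $\lambda\in X_*(T)$ with $\s{\alpha,\lambda}=c$, and with $\s{\beta,\lambda}$ large in terms of $W$, $C$ and $b$ for $\beta\ne\alpha$. We show that the stratum of type $\lambda$ does not have smooth cohomology.

On this stratum the modification respects the canonical $P$-reduction, as in \cite{var}. Indeed, for $\beta\ne\alpha$ take the Weyl module of a fixed multiple of the fundamental weight of $\beta$. The reduction defines a line subbundle of the associated vector bundle. Its degree exceeds that of every line subbundle of the quotient by at least $\s{\beta,\lambda}$. A modification bounded by $W$ must therefore carry it to the corresponding line of $\ta\mc E$. So the stratum is a disjoint union of copies of the stack of shtukas of the correspondence $\mc C=\Bun_{P,N}^\lambda$, with $c_1=\mc E$ and $c_2=\ta\mc E$, and all its modifications are modifications of $P$-bundles.

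By the proof of Lemma \ref{lem-levi}, the morphism $\Bun^\lambda_{P,N}\to\Bun^\lambda_{M,N}$ and its diagonal are contractible. So, up to a shift, we may replace $\mc C$ by $\mc C\times_{\Bun_{M,N}}\mc C$ and move the legs to $M$ as in \ref{rotation}. Since the modification respects the $P$-reductions, only the part of $\mc Z$ where $\mc E_1'=\ta\mc E_2$ occurs. This part is $\Bun^\lambda_{P,N}$, which is contractible over $\Bun^\lambda_{M,N}$. Hence the cohomology of our stratum is, up to shifts, a sum of copies of that of the stratum of type $\lambda$ for $M$ and $W|_{\wh M^2}$. The latter has $\mc K^\lambda$ as a direct summand, so it is not smooth by Proposition \ref{prop-jump}.

For $J\subset\Delta_G$ and a small rational $t>0$, put $\mu_J=\lambda-t\sum_{\beta\in J}\beta^\vee$. These coweights satisfy the required inequalities. We have $\Bun_G^{\le\mu_J}=\bigcap_{\beta\in J}\Bun_G^{\le\mu_{\{\beta\}}}$ for $J\neq\emptyset$. The types form a discrete set, so the stratum of type $\lambda$ is the complement of $\bigcup_\beta\Bun_G^{\le\mu_{\{\beta\}}}$ in $\Bun_G^{\le\lambda}$. If all the truncations $\mu_J$ had smooth cohomology, so would this stratum, by Mayer--Vietoris. Hence one of the $\mu_J$ has the required property.
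\end{proof}

\begin{thebibliography}{99}

\bibitem{agkrrv} D. Arinkin, D. Gaitsgory, D. Kazhdan, S. Raskin, N. Rozenblyum, Y. Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem{arthur} J. Arthur, \emph{A trace formula for reductive groups II: applications of a truncation operator}, Compositio Math. 40 (1980).

\bibitem{br} P. Baumann, S. Riche, \emph{Notes on the geometric Satake equivalence}, in Lecture Notes in Math. 2221, Springer, 2018.

\bibitem{behrend} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).

\bibitem{bz} I. N. Bernstein, A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem{broer} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993).

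\bibitem{drinfeld} V. Drinfeld, \emph{Cohomology of compactified moduli varieties of $F$-sheaves of rank 2}, Zap. Nauchn. Sem. LOMI 162 (1987).

\bibitem{dg} V. Drinfeld, D. Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Cambridge J. Math. 3 (2015).

\bibitem{ex} A. Eteve, C. Xue, \emph{Nearby cycles commute with proper direct image on stacks of shtukas}, arXiv:2409.16474.

\bibitem{jantzen} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in Progr. Math. 228, Birkh\"auser, 2004.

\bibitem{laurent} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem{vincent} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

\bibitem{lau} E. Lau, \emph{On generalised $\mc D$-shtukas}, thesis, Bonn, 2004.

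\bibitem{lz} Y. Liu, W. Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem{lusztig} G. Lusztig, \emph{Parabolic character sheaves I}, Moscow Math. J. 4 (2004).

\bibitem{mv} I. Mirkovi\'c, K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem{nv} T. Ngo Dac, Y. Varshavsky, \emph{On compactifications of stacks of shtukas}, arXiv:2612.09544.

\bibitem{pwz} R. Pink, T. Wedhorn, P. Ziegler, \emph{Algebraic zip data}, Doc. Math. 16 (2011).

\bibitem{rr} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).

\bibitem{salmon} A. Salmon, \emph{Unipotent nearby cycles and the cohomology of shtukas}, arXiv:2106.04768.

\bibitem{schieder} S. Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. 21 (2015).

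\bibitem{var} Y. Varshavsky, \emph{Moduli spaces of principal $F$-bundles}, Selecta Math. 10 (2004).

\bibitem{xz} L. Xiao, X. Zhu, \emph{On vector-valued twisted conjugation invariant functions on a group}, in Proc. Sympos. Pure Math. 101, Amer. Math. Soc., 2019.

\bibitem{cusp} C. Xue, \emph{Cuspidal cohomology of stacks of shtukas}, Compositio Math. 156 (2020).

\bibitem{finite} C. Xue, \emph{Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem{xue} C. Xue, \emph{Smoothness of cohomology sheaves of stacks of shtukas}, arXiv:2012.12833.

\end{thebibliography}

\end{document}
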